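\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title[The renewal Sanov theorem]{The renewal Sanov theorem: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{\mathbf 1_{#1}}

\begin{document}
\begin{abstract}
A process visits i.i.d.\ points $x_1,x_2,\ldots$ of a Polish space and stays at $x_i$ for a time $\tau(x_i)$, possibly infinite. Its empirical measure is shown to satisfy a weak large deviations principle, with an explicit rate, for every law of $x_1$ and every measurable $\tau$. We then determine exactly when the full principle holds, and when its rate is good, in the narrow, strong and Wasserstein topologies.
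\end{abstract}

\maketitle

\section{Main results}
\label{s:1}
\subsection{Outline of the result}
Take independent points $x_1,x_2,\ldots$ of a Polish space $\mc X$ with common law $\bar\mu$, and let $X_t$ be the process that visits them in order, staying at $x_i$ for a time $\tau(x_i)$. When $\tau\equiv1$, the large deviations of the empirical measure $\pi_t$ of $X$ are described by the Sanov theorem. Mariani and Zambotti \cite{MZ1} extended that theorem to nonconstant holding times, possibly with heavy tails. They obtain a large deviations principle with a good rate in the narrow topology under three hypotheses, recalled as (A1)--(A3) below. If $\mc X$ is locally compact they can drop (A3), at the price of passing to the vague topology.

Here the problem is solved for every pair $(\bar\mu,\tau)$. Theorem~\ref{t:weak} states that a weak principle always holds, with a rate that is in general neither the one of \cite{MZ1} nor convex. Theorem~\ref{t:full}, the main result, states that the full principle holds in exactly three situations. The first is an exponential moment condition at infinity, and the rate is good only when this condition holds. In the second the entropy disappears from the rate. In the third the law is discrete and its atoms satisfy a summability condition. The same statements hold in the strong topology and for unbounded test functions.

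\subsection{Mathematical setting}
\label{ss:setting}
All sets and functions on $\mc X$ are Borel. For a positive measure $\nu$ we write $\nu(f):=\int f\,d\nu$, $\nu(x):=\nu(\{x\})$ and $|\nu|:=\nu(\mc X)$, and $f\nu$ is the measure with density $f$. Relative entropy is denoted by $\mb H$, and $0\cdot\infty=0$.

Let $\bar\mu$ be a probability on $\mc X$ and $\tau\colon\mc X\to[0,+\infty]$. The process is defined if and only if $\bar\mu(\tau>0)>0$. Deleting the points $x_i$ with $\tau(x_i)=0$ does not change it, and amounts to replacing $\bar\mu$ with $\bar\mu(\,\cdot\,|\tau>0)$. We make this replacement once and for all, and so assume without loss of generality that $\tau$ takes values in $]0,+\infty]$.

Let $\bb P$ be the law of the i.i.d.\ sequence $(x_i)$, let $\bb E$ be its expectation, and put $S_n:=\sum_{i\le n}\tau(x_i)$. We work on the almost sure event $\{S_n\to+\infty\}$ and set
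\begin{equation*}
X_t:=x_i\quad\text{for } S_{i-1}\le t<S_i,\qquad\qquad
\pi_t:=\frac1t\int_0^t\delta_{X_s}\,ds .
\end{equation*}
The law of $\pi_t$ is $\mb P_t$. Two cases are treated together.
\begin{itemize}
\item[(N)] \emph{Narrow case}: $\mc X$ carries its Polish topology.
\item[(S)] \emph{Strong case}: $\mc X$ keeps its Borel $\sigma$-algebra but carries the discrete topology. Thus every Borel set is open and closed, every Borel function is continuous, and compact means finite.
\end{itemize}
Fix a continuous weight $\psi\colon\mc X\to[1,+\infty[$. Let $\mc F$ be the space of continuous $f$ such that $f/\psi$ is bounded, and $\mc F_b$ the subspace of bounded ones. Let $\mc M_\psi$ be the set of positive measures with $\nu(\psi)<+\infty$, and $\mc P_\psi$ the set of probabilities among them. Both carry the topology generated by the maps $\nu\mapsto\nu(f)$, $f\in\mc F$. For $\psi\equiv1$ this is the narrow topology in case (N) and the topology of setwise convergence in case (S). For $\psi=1+d(\cdot,o)^q$, with $d$ a complete compatible metric, $o\in\mc X$ and $q\ge1$, case (N) gives the $q$-Wasserstein topology. A set of measures is \emph{measurable} if it belongs to the $\sigma$-algebra generated by the same maps. Measurable open sets form a base of the topology, and in case (N) measurable means Borel.

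Let $m$ and $m_\infty$ be the restrictions of $\bar\mu$ to $\{\tau<+\infty\}$ and $\{\tau=+\infty\}$. Following \cite{MZ1} for the first two quantities, define
\begin{align*}
\xi(x)&:=\sup\{c\ge0:\ m(e^{c\tau}\un U)<+\infty\text{ for some neighbourhood $U$ of $x$}\},\\
\xi^\infty&:=\sup\{c\ge0:\ \bar\mu(e^{c\tau\psi}\un{K^c})<+\infty\text{ for some compact $K$}\},\\
Z&:=\{x:\ m_\infty(U)>0\text{ for every neighbourhood $U$ of $x$}\}.
\end{align*}
In case (N), $Z$ is the support of $m_\infty$, so that $m_\infty(Z^c)=0$. In case (S), $\xi\equiv+\infty$ and $Z$ is the set of atoms of $m_\infty$. Finally put
\begin{equation*}
\iota(x):=\xi(x)\wedge\frac{-\log m(x)}{\tau(x)}\quad\text{if }m(x)>0,\qquad \iota(x):=0\quad\text{otherwise.}
\end{equation*}
The three conditions in the main theorem are the following.
\begin{itemize}
\item[(C1)] $\xi^\infty=+\infty$.
\item[(C2)] $m_\infty(Z^c)=0$ and $m(e^{\tau\xi})\le1$.
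\item[(C3)] $m_\infty(Z^c)=0$, $m$ is purely atomic, and $m\big(e^{\tau[(1-\eps)\iota-\eps]}\big)<+\infty$ for all $\eps\in\,]0,1[$.
\end{itemize}
For comparison, the main theorem of \cite{MZ1} concerns case (N) with $\psi\equiv1$, and assumes all of
\begin{equation*}
\text{(A1)}\ \ m_\infty=0,\qquad \text{(A2)}\ \ \xi=+\infty\ \ \bar\mu\text{-a.e.},\qquad \text{(A3)}\ \ \xi^\infty=+\infty .
\end{equation*}

\subsection{Some examples}
\label{ss:examples}
In the following we are in case (N) with $\psi\equiv1$, and $(q_k)_{k\ge1}$ enumerates the rational points of $\mc X$.
\begin{enumerate}[\upshape(a)]
\item Let $\mc X=[1,+\infty[$ and $\tau(x)=x$, so that $\xi\equiv+\infty$. If $\bar\mu$ is carried by the integers, (C3) holds whatever the tail of $\bar\mu$. If $\bar\mu$ is not purely atomic, (C2) and (C3) fail, and (C1) requires all exponential moments of $\bar\mu$ to be finite.

\item Let $\bar\mu$ be the Lebesgue measure on $\mc X=[0,1]$ and let $\tau(x)=\log(1+\sum_k2^{-k}|x-q_k|^{-1/2})$. Then $e^{c\tau}$ is integrable for $c<2$, while $e^{2\tau}$ is integrable on no interval. Thus $\xi\equiv2$. Here (C1) holds and (A2) fails.

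\item Let $\bar\mu$ be Gaussian on $\mc X=\bb R$ and $\tau(x)=\sum_k2^{-k}|x-q_k|^{-1/2}$. Then $\xi\equiv0$ and $\xi^\infty=0$, and only (C2) holds.

\item Let $\bar\mu$ be uniform on $\{0,1,2\}$, with $\tau(0)=1$ and $\tau(1)=\tau(2)=+\infty$. The process is eventually absorbed in $Z=\{1,2\}$. Here (C1) holds and (A1) fails.
\end{enumerate}

\subsection{Large deviations results}
\begin{definition}
A \emph{rate} is a lower semicontinuous map $I\colon\mc P_\psi\to[0,+\infty]$. It is \emph{good} if its sublevel sets are compact. The family $(\mb P_t)$ satisfies a \emph{full large deviations principle} with rate $I$ if, for all measurable $\Gamma\subset\mc P_\psi$,
\begin{equation*}
-\inf_{\Gamma^\circ}I\le\varliminf_{t\to+\infty}\frac1t\log\mb P_t(\Gamma)
\le\varlimsup_{t\to+\infty}\frac1t\log\mb P_t(\Gamma)\le-\inf_{\overline\Gamma}I .
\end{equation*}
In the \emph{weak} principle the last inequality is only required when $\overline\Gamma$ is compact.
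\end{definition}

Define $J\colon\mc M_\psi\to[0,+\infty]$ by
\begin{equation*}
J(\sigma):=\gamma\,m(p\log p)=\gamma\,\mb H(pm|\bar\mu)\qquad\text{if }\sigma=\gamma\tau p\,m,\quad \gamma,p\ge0,\quad m(p)=1,
\end{equation*}
with $J(0):=0$ and $J(\sigma):=+\infty$ for all other $\sigma$. In this formula $\gamma=\sigma(1/\tau)$ is the number of jumps per unit time. For $\nu\in\mc M_\psi$ let
\begin{equation*}
D(\nu):=\{\nu\}\cup\{\nu-s\delta_z:\ z\in Z,\ 0<s\le\nu(z)\}
\end{equation*}
and set
\begin{equation}
\label{e:I}
I_0(\nu):=\inf_{0\le\sigma\le\nu}\big\{J(\sigma)+(\nu-\sigma)(\xi)\big\},\qquad\qquad
I(\nu):=\inf_{\nu'\in D(\nu)}I_0(\nu').
\end{equation}
Thus a part of $\nu$ is produced by many short visits, a second part by long visits at cost $\xi$ per unit time, and at most one atom by absorption at no cost. Under (A1), $I=I_0$.

\begin{proposition}
\label{p:I}
The functional $I$ is lower semicontinuous on $\mc P_\psi$. For $\nu\in\mc M_\psi$,
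\begin{equation}
\label{e:dual}
I_0(\nu)=\sup_{f\in\mc A}\nu(f),\qquad\text{where }\ \mc A:=\{f\in\mc F:\ m(e^{\tau f})<1\}.
\end{equation}
Moreover, write $\nu=\rho\,m+\nu_s$ with $\nu_s$ singular with respect to $m$, and put $p_\gamma:=\frac{\rho}{\gamma\tau}\wedge e^{\tau\xi}$ for $\gamma>0$.
\begin{enumerate}[\upshape(i)]
\item If $m(e^{\tau\xi}\un{\rho>0})\le1$, then $I_0(\nu)=\nu(\xi)$.
\item If $m(p_1)=+\infty$, then $I_0(\nu)=+\infty$.
\item Otherwise $m(p_\gamma)=1$ for some $\gamma>0$, and
$I_0(\nu)=m\big(\frac\rho\tau\log p_\gamma\big)+\nu_s(\xi)$.
\end{enumerate}
\end{proposition}

The next two theorems hold for all $\mc X,\bar\mu,\tau,\psi$, in both cases (N) and (S).

\begin{theorem}
\label{t:weak}
The family $(\mb P_t)$ satisfies a weak large deviations principle on $\mc P_\psi$ with rate $I$. More precisely, for all $\nu\in\mc P_\psi$,
\begin{equation}
\label{e:local}
\inf_{\mc O}\varliminf_{t\to+\infty}\frac1t\log\mb P_t(\mc O)
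=\inf_{\mc O}\varlimsup_{t\to+\infty}\frac1t\log\mb P_t(\mc O)=-I(\nu),
\end{equation}
where $\mc O$ runs over the measurable open neighbourhoods of $\nu$.
\end{theorem}

\begin{theorem}
\label{t:full}
The family $(\mb P_t)$ satisfies a full large deviations principle on $\mc P_\psi$, with some rate, if and only if at least one of {\rm(C1)}, {\rm(C2)}, {\rm(C3)} holds. In that case the rate is $I$, and it is good if and only if {\rm(C1)} holds. Under {\rm(C2)} or {\rm(C3)} no closure is needed in the upper bound:
\begin{equation}
\label{e:allsets}
\varlimsup_{t\to+\infty}\frac1t\log\mb P_t(\Gamma)\le-\inf_\Gamma I\qquad\text{for all measurable }\Gamma .
\end{equation}
The same statements are true if $t$ is restricted to the integers.
\end{theorem}

Under (A1) and (A2) one has $p_\gamma=\rho/(\gamma\tau)$ and $\tau\iota=-\log\bar\mu(\cdot)$ on the atoms, and (C2) fails. The results then take a simpler form.

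\begin{corollary}
\label{c:simple}
Assume {\rm(A1)} and {\rm(A2)}; the latter is automatic in case {\rm(S)}. Then $I(\nu)=J(\rho\,m)+\nu_s(\xi)$ is the functional of \cite{MZ1}. The full principle holds if and only if either $\xi^\infty=+\infty$, or $\bar\mu$ is purely atomic and
\begin{equation*}
\sum_x\big(\bar\mu(x)\,e^{-\tau(x)}\big)^\eps<+\infty\qquad\text{for all }\eps>0 .
\end{equation*}
\end{corollary}

\begin{remark}
\upshape
(1) It is stated in \cite{MZ1} that the theorem there can fail without (A2). What fails is only the formula for the rate. In example (b) we have $I\le2$, whereas $J(\rho\,m)+\nu_s(\xi)$ is unbounded.

(2) Without (A1) the rate need not be convex. In example (d), $I(\nu)=\nu(0)\log3$ if $\nu(1)\nu(2)=0$, and $I(\nu)=+\infty$ otherwise.

(3) The vague topology is also covered. In case (N) with $\psi\equiv1$, suppose $\mc X$ is locally compact and apply Theorem~\ref{t:full} to its one-point compactification, where (C1) is trivial. This gives a full principle with a good rate on the space of subprobabilities with the vague topology, for all $(\bar\mu,\tau)$. Under (A1) the value of $\xi$ at infinity is $\xi^\infty$, and the rate is $I_0(\nu)+(1-|\nu|)\xi^\infty$.
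\end{remark}

\subsection{Outlook}
The closest earlier work is \cite{MZ1}. From it we take the function $\xi$ and the general plan for Theorem~\ref{t:weak}: a dual formula and an exponential estimate for the upper bound, and a change of measure and a relaxation of $J$ for the lower bound. Under (A1) and (A3), a narrow principle without (A2) can also be obtained by applying \cite{MZ1} to the pairs $(x_i,\tau(x_i))$ in $\mc X\times[0,+\infty]$ and contracting. That argument does not cover absorption or finer topologies, and it does not decide the full principle when $\xi^\infty<+\infty$.

Heavy-tailed renewal processes are studied in \cite{LMZ}, and Markov renewal processes on finite and countable spaces in \cite{MZ2,JJW}. For renewal-reward processes in Banach spaces, Zamparo \cite{Z} proves weak large deviations bounds without moment assumptions, with possibly different upper and lower rates. He also gives sufficient conditions for the upper bound on closed sets, which in infinite dimension include all exponential moments of the waiting time. Basile and Bertini \cite{BB} allow absorbing states which are almost surely never reached. Nonconvex rates are known for reducible Markov chains, see \cite{Da} and the references there.

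For $\tau\equiv1$, the strong topology goes back to \cite{GOR}, and unbounded test functions are treated in \cite{S,LN,WWW}. In particular Wang, Wang and Wu \cite{WWW} prove that the Sanov theorem holds in the $q$-Wasserstein topology \emph{with a good rate} if and only if $d(\cdot,o)^q$ has all exponential moments. Corollary~\ref{c:simple} shows what happens if goodness is not required: the additional laws are exactly the purely atomic ones with $\sum_x\bar\mu(x)^\eps<+\infty$ for all $\eps>0$.

Some tools below are classical. Compactness is obtained by passing to linear functionals, as in \cite{dA,LN}. The proof under (C3) plays the role of the method of types \cite[Section~2.1]{DZ}. Closed sets running off to infinity are also the source of known counterexamples to the upper bound in Cram\'er's theorem \cite{Di}.

\section{The functional $I$}
\label{s:2}
In this section we prove Proposition~\ref{p:I} and two approximation results. Let $\tilde I(\nu):=\sup_{f\in\mc A}\nu(f)$. Since $\tau>0$,
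\begin{equation}
\label{e:strict}
m(e^{\tau g})\le1\quad\Longrightarrow\quad m(e^{\tau(g-\eps)})<1\ \text{ for all }\eps>0 .
\end{equation}

\begin{lemma}
\label{l:xi}
The function $\xi$ is lower semicontinuous, and $f\le\xi$ for all $f\in\mc A$. There are nonnegative $h_n\in\mc F_b$ with $m(e^{\tau h_n})<+\infty$ and $h_n\uparrow\xi$ everywhere.
\end{lemma}
\begin{proof}
The sets $\{\xi>c\}$ are open by definition. If $f\in\mc A$ and $0\le c<f(x)$, the neighbourhood $U=\{f>c\}$ shows that $\xi(x)\ge c$. In case (S) take $h_n=n\un{\{\tau\le n\}\cup\{\tau=+\infty\}}$. In case (N) enumerate the functions $c\,(1\wedge k\,d(\cdot,U^c))$, where $k\in\bb N$, $c\ge0$ is rational, $U$ belongs to a countable base, and $m(e^{c\tau}\un U)<+\infty$. Their supremum is $\xi$. Let $h_n$ be the maximum of the first $n$ of them.
\end{proof}

\begin{lemma}
\label{l:borel}
Let $\nu\in\mc M_\psi$ and let $g\colon\mc X\to[-\infty,+\infty]$ satisfy $g\le\xi$, $m(e^{\tau g})\le1$ and $\nu(g^-)<+\infty$. Then $\nu(g)\le\tilde I(\nu)$.
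\end{lemma}
\begin{proof}
Fix $n$ and $\eps>0$, and let $g':=(g\wedge h_n-\eps)\vee(-M)$. By \eqref{e:strict}, and since $m(e^{-M\tau})\to0$, we have $m(e^{\tau g'})<1$ for $M$ large. As $\mc F_b$ is a lattice dense in $L_1(m+\nu)$, there are $f_k\in\mc F_b$ with $-M\le f_k\le h_n$ and $f_k\to g'$ almost everywhere for $m+\nu$. By dominated convergence $f_k\in\mc A$ for large $k$, and
\begin{equation*}
\tilde I(\nu)\ge\nu(g')\ge\nu(g\wedge h_n)-\eps|\nu| .
\end{equation*}
Let $n\to+\infty$ and $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:I}, formulas for $I_0$]
Let $f\in\mc A$ and $\sigma=\gamma\tau p\,m\le\nu$ with $m(p)=1$. The inequality $ab\le a\log a-a+e^b$ gives $\sigma(f)=\gamma\,m(p\,\tau f)\le J(\sigma)$. Since $f\le\xi$, it follows that $\tilde I\le I_0$.

For the converse, fix $A\subset\{\tau<+\infty\}$ with $m(A^c)=\nu_s(A)=0$. Given $p$ with $0\le p\le e^{\tau\xi}$ on $A$ and $m(p)\le1$, put
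\begin{equation*}
g_p:=\tau^{-1}\log p\ \text{ on }A,\qquad g_p:=\xi\ \text{ on }A^c .
\end{equation*}
Lemma~\ref{l:borel} applies to $g_p$ as soon as $\nu(g_p^-)<+\infty$.

In case (i) take $p=e^{\tau\xi}\un{\rho>0}$. Then $g_p=\xi$ $\nu$-a.e., so that $\tilde I(\nu)\ge\nu(\xi)\ge I_0(\nu)$.

In case (ii), $m(p_\gamma)=+\infty$ for all $\gamma\ge1$, because $p_\gamma\ge p_1/\gamma$. Hence there is $M_\gamma\ge1$ such that $q_\gamma:=p_\gamma\wedge M_\gamma$ satisfies $m(q_\gamma)=1$. We have $\rho/\tau\ge\gamma q_\gamma$, with equality where $q_\gamma<1$. Therefore $\nu(g_{q_\gamma}^-)\le\gamma/e$ and
\begin{equation*}
\tilde I(\nu)\ge\nu(g_{q_\gamma})\ge\gamma\,m(q_\gamma\log q_\gamma).
\end{equation*}
As $\gamma\to+\infty$, $q_\gamma\to0$ $m$-a.e.\ while $m(q_\gamma)=1$. The family is thus not uniformly integrable, so $m(q_\gamma\log q_\gamma)$ is unbounded and $\tilde I(\nu)=+\infty$.

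In case (iii) the map $\gamma\mapsto m(p_\gamma)$ is finite and continuous. It tends to $0$ at infinity, and to $m(e^{\tau\xi}\un{\rho>0})>1$ at $0$. Choose $\gamma$ with $m(p_\gamma)=1$, and set $g=g_{p_\gamma}$ and $\sigma=\gamma\tau p_\gamma m\le\nu$. As before $\nu(g^-)\le\gamma/e$. The measure $\nu-\sigma$ is carried by $\{g=\xi\}$, so
\begin{equation*}
\tilde I(\nu)\ge\nu(g)=J(\sigma)+(\nu-\sigma)(\xi)\ge I_0(\nu).
\end{equation*}
Finally $\nu(g)$ is the expression in the statement.
\end{proof}

By \eqref{e:dual}, $I_0$ is subadditive and positively homogeneous, and $I$ is positively homogeneous too. Directly from \eqref{e:I} we have $I_0(\nu)\le\nu(\xi)$, $I_0(\delta_x)\le\iota(x)$ if $m(x)>0$, and
\begin{equation}
\label{e:dirac}
I_0(\nu+s\delta_z)=I_0(\nu)+s\,\xi(z)\qquad\text{if }m(z)=0,\ s\ge0 .
\end{equation}

\begin{proposition}
\label{p:relax}
Let $\nu\in\mc M_\psi$ be nonzero and $I_0(\nu)<a$. Every neighbourhood of $\nu$ contains some $\sigma$ with $|\sigma|=|\nu|$ and $J(\sigma)<a$.
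\end{proposition}
\begin{proof}
We have $J(\tau q\,m)=m\big(q\log\frac q{m(q)}\big)$. By the log-sum inequality, the epigraph $E$ of $J$ is then a convex cone in $(\mc M_\psi-\mc M_\psi)\times\bb R$. Equip the first factor with the weak topology induced by $\mc F$. By homogeneity it suffices to prove that $(\nu,I_0(\nu))\in\overline E$.

If this is false, the Hahn--Banach theorem gives $f\in\mc F$ and $\beta\ge0$ such that $\nu(f)>\beta I_0(\nu)$, and $\sigma(f)\le\beta J(\sigma)$ whenever $J(\sigma)<+\infty$. Since $J\ge0$, we may increase $\beta$ slightly and then normalise it to $1$. Suppose that $m(e^{\tau f})>1$. Then $\kappa:=m(e^{\tau f}\un{\tau\psi\le L})\in\,]1,+\infty[$ for some $L$, and $\sigma:=\kappa^{-1}\tau e^{\tau f}\un{\tau\psi\le L}\,m\in\mc M_\psi$ satisfies $J(\sigma)=\sigma(f)-\log\kappa<\sigma(f)$, which is excluded. Hence $m(e^{\tau f})\le1$. By \eqref{e:strict} and \eqref{e:dual}, $\nu(f)\le I_0(\nu)$, a contradiction.
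\end{proof}

Let $\mc S_R$ be the set of positive linear functionals $\lambda$ on $\mc F$ with $\lambda(\psi)\le R$. It is compact and Hausdorff for pointwise convergence. By the Daniell--Stone theorem \cite[Theorem~4.5.2]{Du}, $\lambda\in\mc S_R$ is given by a measure in $\mc M_\psi$ if and only if $\lambda(u_n)\to0$ whenever $u_n\in\mc F$ and $u_n\downarrow0$.

\begin{lemma}
\label{l:cover}
Let $\nu\in\mc P_\psi$ and $a<I(\nu)$. There are a set $Z'\supset Z$ carrying $m_\infty$, a measurable open neighbourhood $\mc O$ of $\nu$, and $f_1,\ldots,f_k\in\mc A$ with the following property. If $\sigma\in\mc M_\psi$, if $\beta=0$ or $\beta=s\delta_z$ with $s>0$ and $z\in Z'$, and if $\sigma+\beta\in\mc O$, then $\max_j\sigma(f_j)>a$.
\end{lemma}
\begin{proof}
In case (N) let $Z'=Z$. In case (S) let $Z'$ be the complement of the countable set $\{z\notin Z:\nu(z)>0\}$. In both cases $Z'$ is closed and carries $m_\infty$, and the atoms of $\nu$ in $Z'$ belong to $Z$. Put $R=\nu(\psi)+1$. Let $\Delta$ be the closure in $\mc S_R$ of the set of those $\beta$ as in the statement which lie in $\mc S_R$.

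Suppose that $(\sigma,\beta)\in\mc S_R\times\Delta$ and $\sigma+\beta=\nu$. Both functionals are dominated by $\nu$, hence are measures. By passing to the limit, $|\beta|\,\beta(f^2)=\beta(f)^2$ for all $f\in\mc F_b$, and $\beta(f)=0$ if moreover $f$ vanishes on $Z'$. The first relation says that each $f\in\mc F_b$ is $\beta$-a.e.\ constant. Since countably many such $f$ separate points, $\beta=0$ or $\beta=s\delta_z$ with $s>0$. In the latter case $z\in Z'$ by the second relation, and so $z\in Z$. Thus $\sigma\in D(\nu)$ and $I_0(\sigma)>a$.

The set of these pairs is compact. By \eqref{e:dual} there are $f_1,\ldots,f_k\in\mc A$ with $\max_j\sigma(f_j)>a$ on it. Then the compact set
\begin{equation*}
\big\{\sigma+\beta:\ (\sigma,\beta)\in\mc S_R\times\Delta,\ \max_j\sigma(f_j)\le a\big\}\subset\mc S_{2R}
\end{equation*}
does not contain $\nu$. Take $\mc O$ disjoint from it and contained in $\{\nu':\nu'(\psi)<R\}$.
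\end{proof}

The lemma shows that $I\ge a$ on $\mc O$. Hence $I$ is lower semicontinuous, which completes the proof of Proposition~\ref{p:I}.

\section{Large deviations of the empirical measure}
\label{s:3}
Let $\pi'_t$ be the restriction of $\pi_t$ to $\{\tau<+\infty\}$. The difference $\pi_t-\pi_t'$ is either zero or a multiple of $\delta_z$, where $z$ is the first $x_i$ with $\tau(x_i)=+\infty$.

\begin{lemma}
\label{l:laplace}
If $g\colon\mc X\to\,]-\infty,+\infty]$ and $r:=m(e^{\tau g})<1$, then for all $t>0$ and $a\in\bb R$
\begin{equation*}
\bb P\big(\pi'_t(g)\ge a\big)\le\frac2{1-r}\,e^{-at}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $w=e^{\tau g}\un{\tau<+\infty}$. On $\{S_n\le t<S_{n+1}\}$ we have
\begin{equation*}
e^{t\pi'_t(g)}\le w(x_1)\cdots w(x_n)\,(1+w(x_{n+1})).
\end{equation*}
Hence $\bb E\,e^{t\pi'_t(g)}\le\sum_{n\ge0}r^n(1+r)$, and the Markov inequality concludes.
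\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
It suffices to prove \eqref{e:local}. The lower bound of the weak principle then follows at once, and the upper bound by a finite covering.

\emph{Upper bound.} Let $a<I(\nu)$ and apply Lemma~\ref{l:cover}. Since $Z'$ carries $m_\infty$, almost surely $\pi_t\in\mc O$ implies $\max_j\pi'_t(f_j)>a$. By Lemma~\ref{l:laplace}, $\varlimsup_t\frac1t\log\mb P_t(\mc O)\le-a$.

\emph{Lower bound.} Let $a>I(\nu)$ and let $\mc O$ be a measurable open neighbourhood of $\nu$. Write $\nu=\nu'+s\delta_z$ with $I_0(\nu')<a$, where $s=0$ or $z\in Z$. If $s=1$, then $\delta_y\in\mc O$ for $y$ in a neighbourhood $U$ of $z$, and $\mb P_t(\mc O)\ge m_\infty(U)>0$ for all $t$.

Suppose $s<1$. By Proposition~\ref{p:relax} there is $\sigma=\gamma\tau p\,m$ with $m(p)=1$ and $|\sigma|=1-s$, such that $\sigma+s\delta_z\in\mc O$ and $\gamma H<a$, where $H:=m(p\log p)$. Let $\bb Q$ be the law of an i.i.d.\ sequence with marginal $pm$. For each $f\in\mc F$, $\bb Q$-a.s.,
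\begin{equation}
\label{e:lln}
\frac1n\sum_{i\le n}\tau(x_i)f(x_i)\to\frac{\sigma(f)}\gamma,\qquad\qquad\frac1n\sum_{i\le n}\log p(x_i)\to H .
\end{equation}
Suppose that $n_t/t\to\gamma'>0$, and that the events $E_t$ depend only on $x_1,\ldots,x_{n_t}$ and satisfy $\bb Q(E_t)\to1$. Intersecting $E_t$ with $\{\sum_{i\le n_t}\log p(x_i)\le n_t(H+\eps)\}$ and letting $\eps\downarrow0$ gives
\begin{equation}
\label{e:tilt}
\varliminf_t\frac1t\log\bb P(E_t)\ge-\gamma'H .
\end{equation}

Let $s=0$. By \eqref{e:lln}, $\bb Q$-a.s.\ $S_n/n\to1/\gamma$ and $\tau(x_n)\psi(x_n)/n\to0$, and therefore $\pi_t(f)\to\sigma(f)$ for each $f\in\mc F$. Apply \eqref{e:tilt} to $E_t=\{S_{n_t}>t,\ \pi_t\in\mc O\}$ with $n_t=\lceil\gamma't\rceil$, and let $\gamma'\downarrow\gamma$.

Let $0<s<1$. By continuity there are a measurable neighbourhood $\mc O'$ of $\sigma$ in $\mc M_\psi$ and a neighbourhood $U$ of $z$ such that $|\sigma'|<1$ and $\sigma'+(1-|\sigma'|)\delta_y\in\mc O$ for all $\sigma'\in\mc O'$ and $y\in U$. Take $n_t=\lfloor\gamma t\rfloor$ and $E_t=\{\frac1t\sum_{i\le n_t}\tau(x_i)\delta_{x_i}\in\mc O'\}$. If $E_t$ occurs, $x_{n_t+1}\in U$ and $\tau(x_{n_t+1})=+\infty$, then $\pi_t\in\mc O$. Thus $\mb P_t(\mc O)\ge\bb P(E_t)\,m_\infty(U)$, and \eqref{e:tilt} applies with $\gamma'=\gamma$.

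In all cases $\varliminf_t\frac1t\log\mb P_t(\mc O)\ge-a$.
\end{proof}

\begin{proposition}
\label{p:C1}
Under {\rm(C1)}, $I$ is good and the full principle holds with rate $I$.
\end{proposition}
\begin{proof}
If $K$ is compact and $\bar\mu(e^{c\tau\psi}\un{K^c})<+\infty$ with $c>0$, then $K$ carries $m_\infty$. Hence $Z\subset K$, and $m_\infty(Z^c)=0$ also in case (S). Let $\mc A_0$ be the set of $f\in\mc A$ with $f\le0$ on $Z$. For $f\in\mc A_0$ we have $\pi_t(f)\le\pi'_t(f)$ a.s., so Lemma~\ref{l:laplace} and \eqref{e:dual} give
\begin{equation}
\label{e:A0}
\varlimsup_t\frac1t\log\bb P(\pi_t(f)>a)\le-a,\qquad\qquad\nu(f)\le I(\nu).
\end{equation}

We claim that if $u_n\in\mc F$ and $u_n\downarrow0$, then $u_n-1\in\mc A_0$ for large $n$. Indeed, take $c>0$ with $u_1\le c\psi$, and $K$ as above. By Dini's theorem, $u_n\le1$ on $K$ for large $n$. Then $e^{\tau(u_n-1)}\le1+e^{c\tau\psi}\un{K^c}$, and by dominated convergence $m(e^{\tau(u_n-1)})\to m(e^{-\tau})<1$.

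The claim has two consequences. First, taking $u_n=(\psi-n)^+$, we find $M>0$ with $\psi-M\in\mc A_0$. Second, if $\lambda\in\mc S_R$ is not a measure, there are $u_n\downarrow0$ with $\inf_n\lambda(u_n)>0$. Applying the claim to their multiples gives
\begin{equation}
\label{e:nonmeasure}
\sup_{f\in\mc A_0}\lambda(f)=+\infty .
\end{equation}

Let $\Gamma$ be measurable, $0<a<\inf_{\overline\Gamma}I$ and $R=M+a$. Call a measurable set $\mc B$ negligible if $\varlimsup_t\frac1t\log\mb P_t(\mc B)\le-a$. By \eqref{e:A0}, $\Gamma\setminus\mc S_R$ is negligible. A point in the closure of $\Gamma\cap\mc S_R$ in $\mc S_R$ either belongs to $\overline\Gamma$ or is not a measure. It has a neighbourhood whose trace on $\mc P_\psi$ is negligible, by \eqref{e:local} in the first case and by \eqref{e:A0} and \eqref{e:nonmeasure} in the second. By compactness $\Gamma$ is negligible, which proves the upper bound.

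Finally, for any $a>0$, \eqref{e:A0} shows that $\{I\le a\}\subset\mc S_{M+a}$. Every $\lambda$ in its closure satisfies $\sup_{f\in\mc A_0}\lambda(f)\le a$, and is therefore a measure. As $I$ is lower semicontinuous, $\{I\le a\}$ is closed in $\mc S_{M+a}$, hence compact.
\end{proof}

\begin{proposition}
\label{p:C23}
Under {\rm(C2)} or {\rm(C3)}, the bound \eqref{e:allsets} holds.
\end{proposition}
\begin{proof}
Since $m_\infty(Z^c)=0$, we have $I(\pi_t)\le I_0(\pi'_t)$ a.s. By Lemma~\ref{l:laplace} it is then enough to find, for each $\eps\in\,]0,1[$, finitely many $g_j$ with $m(e^{\tau g_j})<1$ and
\begin{equation}
\label{e:types}
(1-\eps)\,I_0(\pi'_t)\le\max_j\pi'_t(g_j)+2\eps\qquad\text{a.s., for all }t .
\end{equation}
Under (C2) the single function $g=\xi-\eps$ suffices.

Assume (C3). Choose a finite set $A$ of atoms of $m$ such that
\begin{equation*}
m\big(e^{\tau[(1-\eps)\iota-\eps]}\un{A^c}\big)<1-m(e^{-\tau})^\eps .
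\end{equation*}
Let $\Sigma$ be the simplex of measures on $A$ with mass at most $1$. On $\Sigma$ the function $I_0$ is finite and convex, hence upper semicontinuous \cite[Theorem~10.2]{R}. By \eqref{e:dual} and compactness there are $f_1,\ldots,f_k\in\mc A$ with $I_0(\sigma)\le\max_j\sigma(f_j)+\eps$ on $\Sigma$. Put
\begin{equation*}
g_j:=(1-\eps)(f_j\un A+\iota\un{A^c})-\eps .
\end{equation*}
The H\"older inequality gives $m(e^{\tau g_j}\un A)\le m(e^{\tau f_j})^{1-\eps}\,m(e^{-\tau})^\eps$, so that $m(e^{\tau g_j})<1$. Almost surely $\pi'_t$ is carried by finitely many atoms of $m$. By subadditivity $I_0(\pi'_t)\le I_0(\un A\pi'_t)+\pi'_t(\iota\un{A^c})$, and \eqref{e:types} follows.
\end{proof}

\section{Necessity of the conditions}
\label{s:4}
If (C1) fails, a small amount of mass can be sent to infinity at a small cost (Lemma~\ref{l:escape}). If (C2) and (C3) fail, some families of trajectories are more likely than the values of $I$ on them suggest (Lemma~\ref{l:words}). Appending the escaping mass to these trajectories produces a closed set that violates the upper bound.

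\begin{lemma}
\label{l:escape}
Suppose that $m_\infty(Z^c)=0$ and that {\rm(C1)} fails. There are closed sets $V_n\downarrow\emptyset$ for which one of the following holds.
\begin{itemize}
\item[(E1)] For some $c>0$, $m(e^{c\tau\psi}\un{V_n})=+\infty$ for all $n$.
\item[(E2)] For all $n$, $m_\infty(V_n)>0$ and $\xi\ge1$ on $V_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider case (S). If $m(e^{c\tau\psi})=+\infty$ for some $c$, then $V_n=\{n\le\tau\psi<+\infty\}$ gives (E1). Otherwise $Z=\{z_1,z_2,\ldots\}$ is infinite, since (C1) fails, and $V_n=\{z_k:k\ge n\}$ gives (E2).

Consider case (N), with a complete metric $d$ and a dense sequence $(y_i)$. Suppose first that for some $c$ the measure $\lambda=e^{c\tau\psi}m$ gives infinite mass to the complement of every compact set. The closed sets
\begin{equation*}
V_{j,n}:=\{x:\ d(x,y_i)\ge1/j\text{ for all }i\le n\}
\end{equation*}
decrease to $\emptyset$ as $n\to+\infty$. If for each $j\ge1$ one of them had finite mass, we could choose $n_j$ with $\lambda(V_{j,n_j})\le2^{-j}$. The closure $K$ of $\bigcap_jV_{j,n_j}^c$ would then be compact with $\lambda(K^c)\le1$. Hence $V_n=V_{j,n}$ gives (E1) for some $j$.

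Suppose instead that for each $c$ there is a compact set $K_c$ outside which $e^{c\tau\psi}$ is $m$-integrable. Since (C1) fails, the closed set $Z$ is not compact, and it contains a sequence $(z_k)$ without cluster points. The sets $V_n=\bigcup_{k\ge n}\{d(\cdot,z_k)\le1/k\}$ are closed, decrease to $\emptyset$, and have positive $m_\infty$-measure. For large $n$ they miss $K_1$, outside which $\xi\ge1$. Shifting the index gives (E2).
\end{proof}

Under (E1) we fix numbers $L_n$ such that
\begin{equation}
\label{e:W}
W_n:=V_n\cap\{\tau\psi\le L_n\}\qquad\text{satisfies}\qquad\kappa_n:=m(e^{c\tau\psi}\un{W_n})\ge1 .
\end{equation}
In both alternatives, for every $\delta>0$,
\begin{equation}
\label{e:locfin}
\text{the sets }\{\nu\in\mc P_\psi:\ \nu(\psi\un{V_n})\ge\delta\},\ n\ge1,\text{ form a locally finite family.}
\end{equation}
Indeed they decrease to $\emptyset$, and they are closed because $\psi\un{V_n}$ is a decreasing limit of elements of $\mc F$.

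For a word $\mb w=(x_1,\ldots,x_n)\in\{\tau<+\infty\}^n$ write $\Lambda_{\mb w}:=\sum_{i\le n}\tau(x_i)\delta_{x_i}$.

\begin{lemma}
\label{l:words}
Suppose that $m_\infty(Z^c)=0$ and that {\rm(C2)} and {\rm(C3)} fail. There are constants $a>b>0$, $C>0$, $\ell\ge0$, numbers $r_k\to+\infty$, integers $n_k$ and sets $B_k\subset\{\tau<+\infty\}^{n_k}$ such that:
\begin{enumerate}[\upshape(i)]
\item $|\Lambda_{\mb w}|/r_k\to\ell$ uniformly over $\mb w\in B_k$;
\item $m^{\otimes n_k}(B_k)\ge e^{-br_k}$ for large $k$;
\item $I_0(\Lambda_{\mb w}+\beta)\ge a\,r_k-C|\beta|$ for large $k$, all $\mb w\in B_k$ and all finitely supported positive measures $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $m$ differs from its atomic part $m_{\rm at}$. Since (C2) fails, Lemma~\ref{l:xi} gives $n$ with $1<m(e^{\tau h_n})<+\infty$. The map $\theta\mapsto m(e^{\tau(h_n-\theta)})$ is continuous on $[0,+\infty[$ and strictly decreases to $0$. The corresponding map for $m_{\rm at}$ is continuous and strictly smaller. Hence for some $\theta>0$ the bounded function $g=h_n-\theta\le\xi$ satisfies
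\begin{equation*}
m_{\rm at}(e^{\tau g})<1<m(e^{\tau g}).
\end{equation*}
If $\lambda$ is finitely supported, apply Lemma~\ref{l:borel} to the function equal to $g$ on the support of $\lambda$ and to $-\infty$ elsewhere. This yields
\begin{equation}
\label{e:finsupp}
I_0(\lambda)\ge\lambda(g).
\end{equation}
Choose $L$ with $\kappa:=m(e^{\tau g}\un{\tau\le L})>1$, and put
\begin{equation*}
p:=\kappa^{-1}e^{\tau g}\un{\tau\le L},\qquad\ell:=m(p\tau),\qquad\alpha:=m(p\tau g).
\end{equation*}
Then $\alpha-\log\kappa=m(p\log p)\ge0$. Fix $\alpha-\log\kappa<b<a<\alpha$, take $n_k=r_k=k$, and let
\begin{equation*}
B_k:=\big\{\mb w\in\{\tau\le L\}^k:\ \big||\Lambda_{\mb w}|-k\ell\big|\le k^{2/3},\ |\Lambda_{\mb w}(g)-k\alpha|\le k^{2/3}\big\}.
\end{equation*}
Item (i) is clear, and (iii) follows from \eqref{e:finsupp} with $C=\theta$. By the Chebyshev inequality $(pm)^{\otimes k}(B_k)\to1$. Since $m^{\otimes k}(B_k)\ge\kappa^ke^{-k\alpha-k^{2/3}}(pm)^{\otimes k}(B_k)$, (ii) follows.

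Suppose now that $m$ is purely atomic, and let $u=\tau\iota$. Since (C3) fails, $m(e^{(1-\eps)u-\eps\tau})=+\infty$ for some $\eps\in\,]0,1[$. The integrand is at most $1$ on $\{\eps\tau>u\}$. For integers $j,l\ge0$ let $A_{j,l}$ be the set of atoms of $m$ with $j\le u<j+1$ and $l\le\tau<l+1$. Then
\begin{equation*}
\sum_{j\ge0}\ \sum_{l\le(j+1)/\eps}e^{(1-\eps)j}\,m(A_{j,l})=+\infty .
\end{equation*}
Fix $1-\eps<b<a<1$. There must be $j_k\to+\infty$ and $l_k\le(j_k+1)/\eps$ with $m(A_{j_k,l_k})\ge e^{-bj_k}$. Along a subsequence $l_k/j_k$ has a finite limit $\ell$. With $n_k=1$, $r_k=j_k$ and $B_k=A_{j_k,l_k}$, items (i) and (ii) hold. For $x\in B_k$ define $g(x)=ar_k/\tau(x)$, and $g=-1$ elsewhere. Then $g\le\xi$. Since $m(x)\le e^{-u(x)}\le e^{-r_k}$,
\begin{equation*}
m(e^{\tau g})\le e^{(a-1)r_k}+m(e^{-\tau})\le1
\end{equation*}
for large $k$. Lemma~\ref{l:borel} gives (iii) with $C=1$.
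\end{proof}

\begin{proposition}
\label{p:events}
Suppose that $m_\infty(Z^c)=0$ and that {\rm(C1)}, {\rm(C2)}, {\rm(C3)} all fail. Let $V_n$ be as in Lemma~\ref{l:escape}. There are $a'>b'>0$ and $\delta>0$ with the following property. For each $n$ there are arbitrarily large integers $t$ and Borel events $E$ with $\bb P(E)\ge e^{-b't}$, on which
\begin{equation*}
I(\pi_t)\ge a'\qquad\text{and}\qquad\pi_t(\psi\un{V_n})\ge\delta .
\end{equation*}
\end{proposition}
\begin{proof}
We use the notation of the two lemmas. Fix one of the alternatives (E1), (E2) that holds, and set $c=1$ if it is (E2). Choose $\eps\in\,]0,a[$ with $a-5C\eps>b+2c\eps$. Fix $n$. Below, $k$ is large depending on $n$, and $\mb w:=(x_1,\ldots,x_{n_k})$.

Under (E2) let $N:=n_k$ and $E':=\{\mb w\in B_k\}$. Under (E1) let $N$ be the first index with $\sum_{n_k<i\le N}\tau(x_i)\psi(x_i)\ge\eps r_k$, and let
\begin{equation*}
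E':=\{\mb w\in B_k,\ x_i\in W_n\text{ for }n_k<i\le N\}.
\end{equation*}
On this event the sum defining $N$ is at most $\eps r_k+L_n$. If the $x_i$ with $i>n_k$ had law $\kappa_n^{-1}e^{c\tau\psi}\un{W_n}m$, they would almost surely lie in $W_n$, and $N$ would be finite. Changing measure on each event $\{N=j\}$, summing over $j$ and using $\kappa_n\ge1$, we obtain
\begin{equation}
\label{e:Eprime}
\bb P(E')\ge\exp\big(-br_k-c(\eps r_k+L_n)\big).
\end{equation}
This holds under (E2) as well, with $L_n=0$. Since $\psi\ge1$, in both alternatives
\begin{equation}
\label{e:times}
(\ell-\eps)r_k\le S_{n_k}\le S_N\le(\ell+2\eps)r_k\qquad\text{on }E'.
\end{equation}
We now define a constant $T>0$, independent of $n$ and $k$, and an event $E$ such that, with $t=\lceil Tr_k\rceil$,
\begin{equation}
\label{e:goal}
t\,I(\pi_t)\ge(a-4C\eps)r_k,\qquad t\,\pi_t(\psi\un{V_n})\ge\eps r_k\qquad\text{on }E .
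\end{equation}

\emph{Suppose that $\xi=0$ on $Z$}, which includes the case $Z=\emptyset$. Then (E2) is impossible. Moreover $I=I_0$, by subadditivity and because $I_0(\delta_z)=0$ for $z\in Z$. Take $T=\ell+2\eps$ and $E=E'$. By \eqref{e:times}, on $E$ we have $S_N\le t$ and $t\pi_t=\Lambda_{\mb w}+\beta$, with $\beta$ finitely supported and $|\beta|\le4\eps r_k$. Now \eqref{e:goal} follows from Lemma~\ref{l:words}(iii) and the definition of $N$.

\emph{Suppose that $\xi$ does not vanish identically on $Z$.} In \eqref{e:I} one atom may be removed at no cost, and this atom could belong to $\Lambda_{\mb w}$. To make such a removal useless, we absorb the process at a point where $\xi>0$ and wait. Under (E1) choose $\eta>0$ such that the open set $G=\{\xi>\eta\}$ meets $Z$. Under (E2) put $\eta=1$ and $G=V_n$. In both alternatives $m_\infty(G)>0$. Take
\begin{equation*}
T=\ell+2\eps+a/\eta,\qquad E=E'\cap\{x_{N+1}\in G,\ \tau(x_{N+1})=+\infty\}.
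\end{equation*}
As $N$ is a stopping time, $\bb P(E)=\bb P(E')\,m_\infty(G)$. On $E$, with $z=x_{N+1}$,
\begin{equation*}
t\pi_t=\Lambda_{\mb w}+\beta+s\delta_z,\qquad|\beta|\le3\eps r_k,\qquad s\ge ar_k/\eta,
\end{equation*}
where $\xi(z)\ge\eta$ and $m(z)=0$. Let $\lambda\in D(t\pi_t)$. If $\lambda(z)\ge s$, then $I_0(\lambda)\ge s\eta\ge ar_k$ by \eqref{e:dirac}. Otherwise $\lambda=\Lambda_{\mb w}+\beta+s'\delta_z$ with $s'\ge0$, and $I_0(\lambda)\ge(a-3C\eps)r_k$ by \eqref{e:dirac} and Lemma~\ref{l:words}(iii). This is the first inequality in \eqref{e:goal}. The second follows from the definition of $N$ under (E1), and from $z\in V_n$ and $s\ge ar_k$ under (E2).

In all cases \eqref{e:Eprime} gives $\bb P(E)\ge e^{-(b+2c\eps)r_k}$ for large $k$. Since $t/r_k\to T$ and $t\ge Tr_k$, the statement holds with $a'=(a-5C\eps)/T$, $b'=(b+2c\eps)/T$ and $\delta=\eps/(2T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:full}]
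Sufficiency, the bound \eqref{e:allsets}, and goodness under (C1) follow from Theorem~\ref{t:weak} and Propositions~\ref{p:C1} and~\ref{p:C23}.

Conversely, assume that a full principle holds, at least along the integers. Its rate is lower semicontinuous and $\mc P_\psi$ is a regular space, so the rate is given by the local limits in \eqref{e:local}, see \cite[Theorem~4.1.18]{DZ}. It therefore equals $I$.

\emph{Step 1: $m_\infty(Z^c)=0$.} Only case (S) needs a proof. The Dirac masses are the probabilities taking only the values $0$ and $1$. Hence the measurable set $\Gamma=\{\delta_z:z\notin Z,\ \tau(z)=+\infty\}$ is closed. By \eqref{e:dirac}, $I=+\infty$ on $\Gamma$. Since $\mb P_t(\Gamma)\ge m_\infty(Z^c)$ for all $t$, the upper bound forces $m_\infty(Z^c)=0$.

\emph{Step 2: one of the three conditions holds.} Suppose not. For each $n$ take an integer $t_n\ge n$ and an event $E_n$ as in Proposition~\ref{p:events}. For the moment, equip $\mc X$ with its Polish topology and the probabilities on $\mc X$ with the usual narrow topology. By Lusin's theorem there is a compact $F_n\subset E_n$ with $\bb P(F_n)\ge\frac12\bb P(E_n)$ on which $\pi_{t_n}$ is continuous. Then $\Gamma_n:=\pi_{t_n}(F_n)\subset\mc P_\psi$ is narrowly compact. It is thus measurable, and closed in the finer topology of $\mc P_\psi$. By \eqref{e:locfin} the family $(\Gamma_n)$ is locally finite, so $\Gamma:=\bigcup_n\Gamma_n$ is closed. But
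\begin{equation*}
\varliminf_n\frac1{t_n}\log\mb P_{t_n}(\Gamma)\ge-b'>-a'\ge-\inf_\Gamma I ,
\end{equation*}
which contradicts the upper bound.

\emph{Step 3: if {\rm(C1)} fails, $I$ is not good.} Apply Lemma~\ref{l:escape}. Under (E2) take $\nu_n=\delta_{z_n}$ with $z_n\in V_n\cap Z$, so that $I(\nu_n)=0$. Under (E1) let $\sigma_n$ be the multiple of $\tau e^{c\tau\psi}\un{W_n}m$ with $\sigma_n(\psi)=1$. Then $|\sigma_n|\le1$, and by \eqref{e:W}
\begin{equation*}
J(\sigma_n)=c-\sigma_n(1/\tau)\log\kappa_n\le c .
\end{equation*}
Take $\nu_n=\sigma_n+(1-|\sigma_n|)\,\sigma_1/|\sigma_1|$, so that $I(\nu_n)\le c+c/|\sigma_1|$. In both alternatives $\nu_n(\psi\un{V_n})\ge1$. By \eqref{e:locfin} the sequence $(\nu_n)$ has no cluster point, although it lies in a sublevel set of $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dA} A.~de Acosta, \emph{On large deviations of empirical measures in the $\tau$-topology}, J. Appl. Probab. \textbf{31A} (1994), 41--47.

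\bibitem{BB} G.~Basile, L.~Bertini, \emph{Donsker--Varadhan asymptotics for degenerate jump Markov processes}, arXiv:1310.5829.

\bibitem{Da} L.~Daures, \emph{Large deviations for possibly reducible Markov chains on discrete state spaces}, arXiv:2507.11166.

\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Di} I.~H.~Dinwoodie, \emph{A note on the upper bound for i.i.d.\ large deviations}, Ann. Probab. \textbf{19} (1991), 1732--1736.

\bibitem{Du} R.~M.~Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{GOR} P.~Groeneboom, J.~Oosterhoff, F.~H.~Ruymgaart, \emph{Large deviation theorems for empirical probability measures}, Ann. Probab. \textbf{7} (1979), 553--586.

\bibitem{JJW} C.~Jia, D.-Q.~Jiang, B.~Wu, \emph{Large deviations for the empirical measure and empirical flow of Markov renewal processes with a countable state space}, arXiv:2210.14454.

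\bibitem{LMZ} R.~Lefevere, M.~Mariani, L.~Zambotti, \emph{Large deviations for renewal processes}, Stochastic Process. Appl. \textbf{121} (2011), 2243--2271.

\bibitem{LN} C.~L\'eonard, J.~Najim, \emph{An extension of Sanov's theorem: application to the Gibbs conditioning principle}, Bernoulli \textbf{8} (2002), 721--743.

\bibitem{MZ1} M.~Mariani, L.~Zambotti, \emph{A renewal version of the Sanov theorem}, Electron. Commun. Probab. \textbf{19} (2014); arXiv:1402.3712.

\bibitem{MZ2} M.~Mariani, L.~Zambotti, \emph{Large deviations for the empirical measure of heavy-tailed Markov renewal processes}, Adv. Appl. Probab. \textbf{48} (2016); arXiv:1203.5930.

\bibitem{R} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{S} A.~Schied, \emph{Cram\'er's condition and Sanov's theorem}, Statist. Probab. Lett. \textbf{39} (1998), 55--60.

\bibitem{WWW} R.~Wang, X.~Wang, L.~Wu, \emph{Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition}, Statist. Probab. Lett. \textbf{80} (2010), 505--512.

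\bibitem{Z} M.~Zamparo, \emph{Large deviation principles for renewal-reward processes}, Stochastic Process. Appl. \textbf{156} (2023); arXiv:2111.01679.

\end{thebibliography}
\end{document}
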